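# A short proof of the Ben Yassine–Trlifaj theorem on covering classes and Vopěnka's Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vopěnka's Principle implies that every covering class of modules closed under homomorphic images is generated by one module. Conversely, this property for classes generated by $\aleph_1$-free abelian groups implies Vopěnka's Principle, and hence its weak form. The known proof of the converse uses an almost full embedding of graphs into $\aleph_1$-free groups, which rests on realization theorems for endomorphism rings. We give a short proof from two explicit constructions: a group of rational vectors defined by one condition for each prime, and a subgroup of a reduced power of a free group.

## 1. The theorem

All groups are abelian. A group is *$\aleph_1$-free* if its countable subgroups are free. A *graph* is a set with a binary relation, and a graph homomorphism is a map preserving the relation.

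For a module or a class of modules $\mathcal S$, the class $\operatorname{Gen}(\mathcal S)$ *generated* by $\mathcal S$ consists of the homomorphic images of direct sums of modules from $\mathcal S$. The *trace* of $\mathcal S$ in $N$ is the sum of the images of all homomorphisms from these modules to $N$. It equals $N$ exactly when $N\in\operatorname{Gen}(\mathcal S)$.

A *$\mathcal C$-precover* of $N$ is a map $f\colon C\to N$, with $C\in\mathcal C$, through which every map from a member of $\mathcal C$ to $N$ factors. It is a *cover* if every endomorphism $g$ of $C$ with $fg=f$ is an automorphism. The class $\mathcal C$ is *covering* if every module has a $\mathcal C$-cover.

*Vopěnka's Principle* (VP) has two standard equivalent formulations (see [AR, Chapter 6] and [J, Chapter 20]):

* In every proper class of structures for a fixed set-sized language, some member embeds elementarily into another.
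* There is no sequence of graphs $(X_\alpha)_{\alpha\in\mathrm{Ord}}$ with no homomorphisms between distinct terms and no endomorphisms other than the identities.

*Weak Vopěnka's Principle* (WVP), in the form used in [BT], says that there is no sequence of graphs $(X_\alpha)_{\alpha\in\mathrm{Ord}}$ such that a homomorphism $X_\alpha\to X_\beta$ exists if and only if $\alpha\ge\beta$.

**Theorem.** *The following are equivalent.*

* **(a)** *Vopěnka's Principle.*
* **(b)** *Over every ring, each covering class of modules closed under homomorphic images is $\operatorname{Gen}(M)$ for some module $M$.*
* **(c)** *Each covering class of groups that is closed under homomorphic images and generated by a class of $\aleph_1$-free groups is $\operatorname{Gen}(M)$ for some group $M$.*
* **(d)** *For every sequence of graphs $(X_\alpha)_{\alpha\in\mathrm{Ord}}$ there are $\beta<\alpha$ and a homomorphism $X_\beta\to X_\alpha$.*

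*In particular, (c) implies Weak Vopěnka's Principle.*

Clearly (b) implies (c), and (d) implies both VP and WVP. So only (a)⇒(b) and (c)⇒(d) need proof.

### Previous work

The theorem is due to Ben Yassine and Trlifaj [BT]. Their January 2024 preprint states (a)⇒(b) and (c)⇒WVP, and the journal version states an equivalence with VP. Cox [C] proved the analogous equivalence for torsion classes.

For (a)⇒(b), the preprint quotes the theorem that, under VP, a class closed under direct limits is the direct limit closure of a set.

For the converse, both [BT] and [C] use Przeździecki's functor $\Phi$ from graphs to groups [P, Theorem 3.14], which satisfies
$$\operatorname{Hom}(\Phi X,\Phi Y)\cong\mathbb Z^{(\operatorname{Hom}(X,Y))}.$$
To obtain $\aleph_1$-free groups, [BT] also quotes Göbel and Przeździecki [GP, Corollary 4.11]. These citations contain the difficulty. To construct such a functor, one realizes the ring of a category of small graphs as an endomorphism ring, by Corner's method or, for the almost free versions, by a Black Box construction. One then extends to all graphs by colimits and factorization lemmas. I know of no earlier proof that avoids these functors.

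### What is new

The contribution is a simpler proof of the full theorem. It uses no realization theorem, Black Box, completion or colimit construction.

The main observation is that we need not control the maps between $\aleph_1$-free groups. It suffices to find $\aleph_1$-free groups $G_\alpha$ with nonzero *quotients* $H_\alpha$ such that $\operatorname{Hom}(G_\beta,H_\alpha)=0$ for $\beta<\alpha$. This separates the coding of graphs (§3) from $\aleph_1$-freeness (§4), and each can then be done explicitly. We also prove (a)⇒(b) directly (§2).

Apart from the standard formulations of VP, the only nontrivial result quoted is the following textbook fact.

**Baer–Specker theorem** [F, Theorem 19.2]. *Every direct product of copies of $\mathbb Z$ is $\aleph_1$-free.*

Three ideas are borrowed, and we prove what we need of each. Choosing a support of maximal size in Lemma 2 is the idea of [P, Lemma 3.13]. Encoding operators as subspaces, and marking subspaces by primes, as in Lemma 3, are classical devices from the work of Brenner, Corner and Fuchs. Lemma 4 is a special case of the slenderness theorems of Łoś and Sąsiada [F, §94].

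## 2. Proof of (a)⇒(b)

**Lemma 1.** *A class $\mathcal C$ closed under homomorphic images is covering if and only if it is closed under direct sums.*

*Proof.* If $C_i\in\mathcal C$, then a precover $C\to\bigoplus_i C_i$ is surjective, because the inclusion of each $C_i$ factors through it. Hence $\bigoplus_i C_i\in\mathcal C$. Conversely, if $\mathcal C$ is closed under direct sums, then the trace of $\mathcal C$ in any module $N$ belongs to $\mathcal C$. Its inclusion in $N$ is an injective precover, and therefore a cover. ∎

Assume VP. Suppose that $\mathcal C$ is a covering class of $R$-modules, closed under homomorphic images, and not of the form $\operatorname{Gen}(M)$. By Lemma 1, $\operatorname{Gen}(L)\subsetneq\mathcal C$ for each $L\in\mathcal C$. Taking direct sums of copies of one module, we see that $\mathcal C\setminus\operatorname{Gen}(L)$ has members of arbitrarily large cardinality. So we can choose recursively
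$$N_\alpha\in\mathcal C\setminus\operatorname{Gen}(L_\alpha)\quad\text{with}\quad |N_\alpha|>|L_\alpha|,\qquad\text{where } L_\alpha=\bigoplus_{\beta<\alpha}N_\beta .$$
(For a canonical choice, take the direct sum of all candidates of least set-theoretic rank.)

Let $P_\alpha\subseteq N_\alpha$ be the complement of the trace of $L_\alpha$. It is nonempty. Regard $(N_\alpha,P_\alpha)$ as an $R$-module with a unary predicate. By VP there is an embedding
$$j\colon(N_\beta,P_\beta)\to(N_\alpha,P_\alpha)$$
with $\beta\ne\alpha$. The cardinalities force $\beta<\alpha$, so $j(N_\beta)$ lies in the trace of $L_\alpha$ and misses $P_\alpha$. This contradicts $\emptyset\ne j(P_\beta)\subseteq P_\alpha$. ∎

## 3. From graphs to groups

For a graph $X$, let $V_X$ be the $\mathbb Q$-vector space whose basis is the set $X^\omega$ of all infinite sequences of vertices. Write $xs$ for the sequence $s$ with the vertex $x$ put in front. Fix a partition of $\omega$ into infinite sets $\Omega_0,\Omega_1,\dots$, and define the following operations on $X^\omega$:

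* $a(xs)=s$;
* $b(xx's)=xs$, defined only when $(x,x')$ is an edge;
* $c_n(s)$ is the subsequence of $s$ indexed by $\Omega_n$, for $n<\omega$.

Extend them to linear operators on $V_X$, letting $b$ be zero on the basis vectors where it is undefined. We use the same letters for all graphs.

**Lemma 2.** *If a nonzero linear map $\varphi\colon V_X\to V_Y$ commutes with $a$, $b$ and all $c_n$, then there is a graph homomorphism $X\to Y$.*

*Proof.* For $s\in X^\omega$, let $S(s)\subseteq Y^\omega$ be the finite set of basis vectors occurring in $\varphi(s)$. If one of our operations $T$ is defined at $s$, then $\varphi(Ts)=T\varphi(s)$ gives
$$S(Ts)\subseteq\{Tt : t\in S(s),\ T\text{ is defined at }t\}.\tag{1}$$
In particular, $|S(Ts)|\le|S(s)|$.

The numbers $|S(s)|$ are bounded. Otherwise, choose $s_n$ with $|S(s_n)|\ge n$, and let $s$ be the sequence with $c_n(s)=s_n$ for all $n$. Then $|S(s)|\ge n$ for all $n$, which is impossible.

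Call $s$ *maximal* if $|S(s)|$ is as large as possible. Counting in (1) gives:

> $(*)$ If $Ts$ is defined and maximal, then $s$ is maximal, and $T$ is defined on all of $S(s)$ and maps it bijectively onto $S(Ts)$.

Fix a maximal $s$. Since $\varphi\neq0$, we can also fix $t\in S(s)$. For each $x\in X$, apply $(*)$ to $a(xs)=s$. It shows that $xs$ is maximal and that there is a unique vertex $f(x)\in Y$ with
$$f(x)\,t\in S(xs).$$

Let $(x,x')$ be an edge of $X$. By $(*)$ applied to $a(xx's)=x's$, the set $S(xx's)$ contains a sequence $y\,f(x')\,t$ with $y\in Y$. By $(*)$ applied to $b(xx's)=xs$, the operation $b$ is defined at this sequence and sends it into $S(xs)$. Thus $(y,f(x'))$ is an edge and $yt\in S(xs)$. By uniqueness, $y=f(x)$. So $f$ is a graph homomorphism. ∎

We now encode the operators in a group. List $0,\mathrm{id},a,b,c_0,c_1,\dots$, in this order, as $T_5,T_7,T_{11},\dots$, indexed by the primes $p\ge5$. Define linear maps on $V_X\oplus V_X$ by
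$$\ell_2(u,v)=(u,v),\qquad \ell_3(u,v)=u,\qquad \ell_p(u,v)=v-T_pu\quad(p\ge5).$$
Each takes integer vectors, meaning vectors with integer coordinates, to integer vectors. Let $\mathbb Z_{(p)}$ be the group of rationals with denominator prime to $p$, and put
$$H_X=\{\,w\in V_X\oplus V_X:\ \text{for every prime }p,\text{ all coordinates of }\ell_p(w)\text{ lie in }\mathbb Z_{(p)}\,\}.$$
This group contains all integer vectors, so $H_X\ne0$ if $X\ne\emptyset$. By the condition at $p=2$, it is a subgroup of a direct power of $\mathbb Z_{(2)}$.

**Lemma 3.** *If $\operatorname{Hom}(H_X,H_Y)\ne0$, then there is a graph homomorphism $X\to Y$.*

*Proof.* Since $H_X$ spans $V_X\oplus V_X$, a nonzero homomorphism $H_X\to H_Y$ extends to a nonzero $\mathbb Q$-linear map $h\colon V_X\oplus V_X\to V_Y\oplus V_Y$.

Let $w$ be an integer vector with $\ell_p(w)=0$. Then $p^{-n}w\in H_X$ for all $n$, so the coordinates of $p^{-n}\ell_p(h(w))$ lie in $\mathbb Z_{(p)}$ for all $n$. Hence $\ell_p(h(w))=0$. Clearing denominators, we conclude that $h$ maps $\ker\ell_p$ into $\ker\ell_p$ for every $p$.

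For $p=3,5,7$, these kernels are the second summand, the first summand and the diagonal. Therefore $h(u,v)=(\varphi u,\varphi v)$ for a single nonzero linear map $\varphi\colon V_X\to V_Y$. For $p\ge11$, the relation $h(u,T_pu)\in\ker\ell_p$ says that $\varphi T_pu=T_p\varphi u$. Now apply Lemma 2. ∎

## 4. From groups to $\aleph_1$-free groups

Let $I=\{0,1\}^\omega$. The *support* of a function from $I$ to a group is the set of points where it is nonzero.

**Lemma 4.** *Let $K$ be a group. A homomorphism $\psi\colon K^I\to\mathbb Z_{(2)}$ that vanishes on all functions of finite support is zero.*

*Proof.* Suppose $\psi(g)\ne0$. For $U\subseteq I$, let $g_U$ agree with $g$ on $U$ and vanish elsewhere. If $\psi(g_U)\ne0$ and $U$ is split into two parts, then the same holds for one of the parts. Fixing one binary digit at a time, we obtain $z\in I$ such that $\psi(g_{U_n})\ne0$ for all $n$, where $U_n$ is the set of points that agree with $z$ in the first $n$ digits.

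Put $g_n=g_{U_n\setminus\{z\}}$. Then $\psi(g_n)\ne0$, and at each point of $I$ only finitely many $g_n$ are nonzero. Choose integers $0=k_0<k_1<\cdots$ with
$$2^{k_n}\psi(g_n)\notin 2^{k_{n+1}}\mathbb Z_{(2)}.$$
For $A\subseteq\omega$, form the pointwise sum $w_A=\sum_{n\in A}2^{k_n}g_n$. If $A\ne B$ and $n$ is the least element of their symmetric difference, then
$$w_A-w_B\in\pm2^{k_n}g_n+2^{k_{n+1}}K^I,$$
so $\psi(w_A)\ne\psi(w_B)$. This contradicts the countability of $\mathbb Z_{(2)}$. ∎

**Lemma 5.** *For every group $H$ there are an $\aleph_1$-free group $G$ and an epimorphism $q\colon G\to H$ such that every homomorphism from $G$ to a subgroup of a direct power of $\mathbb Z_{(2)}$ factors through $q$.*

*Proof.* Let $F$ be the free group on the set $H$, let $\pi\colon F\to H$ be the canonical epimorphism, and let $K=\ker\pi$. Put
$$E=\{g\in F^I:\ \pi\circ g\text{ is constant}\},\qquad N=\{g\in E:\ g\text{ has countable support}\},\qquad G=E/N.$$
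Taking the constant value of $\pi\circ g$ defines an epimorphism $E\to H$ with kernel $K^I$. Since $I$ is uncountable, $N\subseteq K^I$. So we obtain an epimorphism $q\colon G\to H$ with kernel $K^I/N$. By Lemma 4, every homomorphism $G\to\mathbb Z_{(2)}$ vanishes on this kernel. Applying this in each coordinate gives the factorization property.

Let $C$ be a countable subgroup of $G$, and choose a countable subgroup $D\subseteq E$ mapping onto $C$. The union $J$ of the supports of the members of $D\cap N$ is countable. Hence the restriction map $D\to F^{I\setminus J}$ has kernel exactly $D\cap N$. Thus $C\cong D/(D\cap N)$ embeds in a direct power of $F$, and so in a direct power of $\mathbb Z$. By the Baer–Specker theorem, $C$ is free. ∎

## 5. Proof of (c)⇒(d)

Suppose that $(X_\alpha)_{\alpha\in\mathrm{Ord}}$ is a sequence of graphs with no homomorphism $X_\beta\to X_\alpha$ for $\beta<\alpha$. No $X_\alpha$ is empty, since the empty graph maps to every graph. So $H_\alpha:=H_{X_\alpha}$ is a nonzero subgroup of a direct power of $\mathbb Z_{(2)}$.

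Let $G_\alpha\to H_\alpha$ be the epimorphism constructed in Lemma 5. Every homomorphism $G_\beta\to H_\alpha$ factors through $H_\beta$, so Lemma 3 gives
$$\operatorname{Hom}(G_\beta,H_\alpha)=0\qquad\text{for }\beta<\alpha.\tag{2}$$

The class $\mathcal C=\operatorname{Gen}(\{G_\alpha:\alpha\in\mathrm{Ord}\})$ is generated by $\aleph_1$-free groups. It is closed under homomorphic images and direct sums, so it is covering by Lemma 1. It contains every $H_\alpha$.

Let $M\in\mathcal C$. A direct sum has only a set of summands, so for some $\alpha$ the group $M$ is an image of a direct sum of groups $G_\beta$ with $\beta<\alpha$. By (2), $\operatorname{Hom}(M,H_\alpha)=0$. As $H_\alpha\neq0$, we get $H_\alpha\in\mathcal C\setminus\operatorname{Gen}(M)$. Thus $\mathcal C$ is not of the form $\operatorname{Gen}(M)$, and (c) fails. This completes the proof of the theorem. ∎
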